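\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\mean}[1]{\langle #1\rangle}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{The Stability Diagrams of Quartic Hamiltonians\\ on Non-commutative Phase Space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all the ways in which non-commutativity can affect the stability of a quadratic Hamiltonian with a non-negative quartic interaction. For rational couplings, a set of non-commutativity parameters is the unstable region of such a system if and only if it is an effective $G_\delta$ set. Interactions of higher degree produce no further regions. One Hamiltonian, for instance, is stable exactly when the parameter is rational. It also follows that boundedness from below of ordinary quartic bosonic Hamiltonians is undecidable, and in fact $\Sigma^0_2$-complete, for a fixed number of modes. Undecidability was previously known from degree ten, and degree four is optimal. Thus no computable refinement of copositivity characterises quantum stability for general quartic interactions.
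\end{abstract}

\section*{1. Introduction}

Non-commuting coordinates arise in string theory and in the motion of charges in strong magnetic fields~\cite{SW,Jackiw}. A basic question about any such model is whether its energy is bounded from below, and how the answer depends on the non-commutativity parameter $\theta$.

Castorina, Guerrera and Prokopec~\cite{CGP} studied this question for a planar oscillator. They proposed that tachyonic modes appear above a critical value $\theta_c$, and that a copositive quartic interaction restores stability. Their argument treats the Hamiltonian as a classical function. For quartic polynomials, classical stability does imply quantum stability, by the Fefferman--Phong inequality~\cite{FP,Hormander}. The converse fails because of zero-point energy~\cite{Simon}. The inequalities of Melin and H\"ormander~\cite{Melin,Hormander} account for that energy, but leave marginal cases undecided unless further geometric assumptions are made.

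Chabaud, Joseph, Mehraban and Motamedi~\cite{CJMM} treated stability as a computational problem for ordinary bosons. They showed that it is solvable in polynomial time in degree two, co-NP-hard in degree four, and undecidable (co-RE-hard) in degree ten and above. Their undecidability results build on Kieu's idea of inserting number operators into a Diophantine equation~\cite{Kieu}; see~\cite{Rudolph,Kuo} for later developments. To our knowledge these are the strongest results so far, and decidability in degree four has remained open. Uncomputable phase diagrams are known for infinite spin lattices~\cite{BCW,PLC}.

Here we classify the stability diagrams of quartic systems with finitely many degrees of freedom. The variational principle forces the unstable region to be an intersection of algorithmically enumerable open sets. We prove that this is the only restriction, even when the interaction is a sum of squares of quadratic forms. The exact complexity of the stability problem in every degree $d\geq4$ follows.

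The obstacle in degree four is that a number operator $\hat n$ is already quadratic. The term $(\hat n-y)^2$ charges at most $1/4$ for a non-integer value of $y\ge0$, and bounded charges do not affect stability. Multiplying the term by a large variable raises its degree. We use instead a charged particle in a ring-shaped potential. Its energy oscillates with the enclosed flux, as in the Little--Parks effect~\cite{LP}, and the oscillation can be made arbitrarily large within degree four.

Section~2 introduces the two tools that we need. Section~3 establishes the scope of copositivity and constructs the Hamiltonians. The classification is proved in section~4 and discussed in section~5. Two appendices contain the proofs of the lemmas.

\section*{2. Encoding technique}

\subsection*{a. Preliminary definitions}

We set $\hbar=1$ and $\N=\{0,1,2,\dots\}$. Phase space consists of finitely many canonical pairs and of $r$ non-commutative planes,
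\begin{equation}
[x_j,y_j]=i\theta_j,\qquad [x_j,p_{x_j}]=[y_j,p_{y_j}]=i,\qquad j=1,\dots,r,
\label{ccr}
\end{equation}
with all other commutators zero. We write $\theta=(\theta_1,\dots,\theta_r)$ and $|\theta|=\max_j|\theta_j|$. Exchanging the roles of coordinates and momenta in a plane gives non-commuting momenta instead. The algebra acts on Schwartz functions through the usual shift of commuting coordinates $\tilde x_j,\tilde y_j$,
\begin{equation}
x_j=\tilde x_j-\tfrac12\theta_jp_{y_j},\qquad y_j=\tilde y_j+\tfrac12\theta_jp_{x_j}.
\label{shift}
\end{equation}

A Hamiltonian $H$ is a Weyl-ordered real polynomial in the phase space variables, with coefficients independent of $\theta$. Its ground state energy and its \emph{unstable region} are
\begin{equation}
E(\theta)=\inf_{\psi}\mean{\psi,H\psi},\qquad
U(H)=\{\theta\in\R^r:E(\theta)=-\infty\},
\end{equation}
where $\psi$ runs over normalised Schwartz functions. We call $H$ \emph{admissible} if
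\begin{equation}
H=H_2+H_4,\qquad H_4=\sum_\alpha Q_\alpha^2,
\label{adm}
\end{equation}
where $H_2$ and the finitely many $Q_\alpha$ are homogeneous quadratic forms with rational coefficients.

We call a real function $\Psi$ on a Euclidean space \emph{regular} if, for some constant $C$,
\begin{equation}
|\Psi(w)-\Psi(w')|\le C\,(|w|+|w'|)\,|w-w'|\qquad\text{for all }w,w'.
\label{reg}
\end{equation}
Quadratic forms and their absolute values are regular. Sums and linear substitutions preserve regularity.

\subsection*{b. The magnetic ring}

For two canonical pairs $(\xi_1,\pi_1)$, $(\xi_2,\pi_2)$ and real parameters $t,s,R$, define
\begin{equation}
G(t,s,R)=(t\pi_1+s\xi_2)^2+(t\pi_2-s\xi_1)^2-2ts+(\xi_1^2+\xi_2^2-R^2)^2 .
\label{ring}
\end{equation}
If $t,s,R$ are rational linear forms in further coordinates, $G$ is admissible. Its energy is governed by the function
\begin{equation}
u(\rho)=\min_{m=1,2,\dots}\big[(m-\rho)^2+m\big]
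=\rho-\tfrac14+\dist\big(\rho-\tfrac32,\N\big)^2,\qquad\rho\ge0 .
\label{u}
\end{equation}
The two expressions agree because $(m-\rho)^2+m=(m+\frac12-\rho)^2+\rho-\frac14$. We shall use
\begin{equation}
u\ge1,\qquad u(\rho)\ge\rho-\tfrac14,\qquad u(\rho)=1+(\rho-1)^2\ \text{ for }\rho\le2 .
\label{uprop}
\end{equation}
For $ts\neq0$ put
\begin{equation}
\kappa=|t/s|,\qquad e(t,s,R)=\kappa^2u(R^2/\kappa),\qquad
\Phi(t,s,R)=\Big(\frac1e+\frac4{|ts|}\Big)^{-1},
\label{Phi}
\end{equation}
and put $\Phi=0$ for $ts=0$.

\begin{lemma}\label{lring}
(a) If $ts>0$, some normalised Schwartz state has $\mean G=e$.
(b) $G\ge\Phi$ for all real $t,s,R$.
(c) $\Phi$ is regular on $\R^3$.
\end{lemma}

The proof is in appendix~A. When $|ts|\gg e$ the two bounds nearly coincide, and the last term of~\eqref{u} enforces an integrality condition with the adjustable strength $\kappa^2$.

\subsection*{c. Polynomial constraints at bounded cost}

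We shall need ring parameters that depend polynomially, with high degree, on a point $a\in\R^k$. Let $Y$ be a real symmetric tensor of order $D\ge2$ over $\R^{k+1}$. Regard it as a $(k+1)\times(k+1)^{D-1}$ matrix, and let $V(Y)$ be the sum of the squares of its $2\times2$ minors. This quartic form vanishes on the tensors
\begin{equation}
Y(\lambda,a)=\lambda\,(1,a_1,\dots,a_k)^{\otimes D}.
\label{Y}
\end{equation}
Their components are $\lambda$ times the monomials in $a$ of degree at most $D$. Hence every rational polynomial $h(a)$ of degree at most $D$ defines a rational linear form $L[h]$ in $Y$ with
\begin{equation}
L[h]\big(Y(\lambda,a)\big)=\lambda\,h(a).
\end{equation}

\begin{lemma}\label{lcone}
If $\Psi$ is regular, there is a constant $C'$ such that, for every $Y$,
\[
V(Y)+\Psi(Y)\ \ge\ \inf_{\lambda\ne0,\ a\in\R^k}\Psi\big(Y(\lambda,a)\big)-C' .
\]
\end{lemma}

The proof is in appendix~B. For questions of stability, the potential $V$ therefore acts as an exact constraint.

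\section*{3. Non-commutative oscillators with quartic interactions}

\subsection*{3.a What copositivity decides}

We first record what follows from known results. In this subsection the variables $q_i$ are any linearly independent real combinations of canonical variables, so the matrix in $[q_i,q_j]=i\theta_{ij}$ is arbitrary. Let $H$ be non-constant and of degree at most four.

(i) \emph{If the part of $H$ of highest degree takes a negative value, $H$ is unstable.} Indeed, the expectation of $H$ in a coherent state centred at $q$ is $H(q)$ plus terms of lower degree.

(ii) \emph{If the classical polynomial $H$ is bounded below, $H$ is stable.} This is a case of the Fefferman--Phong inequality (\cite{Hormander}, Theorem 18.6.8). That inequality says that a smooth symbol $h\geq0$ on canonical phase space, with $|\partial^\beta h(w)|\le C_\beta(1+|w|)^{4-|\beta|}$ for all $\beta$, has a Weyl operator that is bounded below.

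The interactions of Ref.~\cite{CGP} are biquadratic, $H_4=\sum\Lambda_{ij}q_i^2q_j^2$, and copositivity of $\Lambda$ means $H_4\ge0$. By (i) and (ii), if $H_2\ge0$ then $H_2+H_4$ is stable exactly when $\Lambda$ is copositive, whatever $\theta_{ij}$ may be.

The free oscillator of Ref.~\cite{CGP} has $H_2\ge0$, so it has no supercritical regime. This can also be seen directly. The threshold given there is $\theta_c=2/(M\Omega)$, with $M^{-1}=m^{-1}+m\omega^2\theta^2/4$ and $M\Omega^2=m\omega^2$. It depends on $\theta$, and
\begin{equation}
\frac{\theta^2}{\theta_c^2}=\frac{m^2\omega^2\theta^2}{4+m^2\omega^2\theta^2}<1 .
\end{equation}

Stability can depend on $\theta$ only if $H_2$ has a negative direction and $H_4\geq0$ has a non-trivial zero. An example, with a third commuting coordinate $z$ and $\mu>0$, is
\begin{equation}
H=z^2(x^2+y^2)-\mu z^2,\qquad[x,y]=i\theta .
\end{equation}
At fixed $z$ its ground state energy is $(|\theta|-\mu)z^2$. The interaction is copositive, but the system is stable only for $|\theta|\ge\mu$. The rest of the paper concerns this remaining regime.

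\subsection*{3.b Construction of the Hamiltonian}

Let $g,g_0,g_1,\dots,g_r$ be rational polynomials of any degree in $k$ variables, and set
\begin{equation}
f_\theta(n)=g(n)+\sum_{j=1}^r\big|\theta_j\,g_0(n)-g_j(n)\big|,\qquad
F(\theta)=\inf_{n\in\N^k}f_\theta(n).
\label{f}
\end{equation}

\begin{theorem}\label{tsim}
From $g,g_0,\dots,g_r$ one can compute an admissible Hamiltonian such that, for every $\theta\in\R^r$,
\begin{equation}
\min\{0,F(\theta)\}-C_\theta\ \le\ E(\theta)\ \le\ F(\theta)
\label{twosided}
\end{equation}
with a finite constant $C_\theta$. In particular, $E(\theta)=-\infty$ if and only if $F(\theta)=-\infty$.
\end{theorem}

By adding unused variables we may take $k$ to be a positive multiple of four. For $a\in\R^k$ define
\begin{equation}
\nu_i=a_i^2-\tfrac32,\qquad B=2+|a|^2,\qquad K=B^J .
\end{equation}
We choose the integer $J\ge1$ so that, for all $a$, all $\theta$ and all $v,v'\in[-2B,2B]^k$,
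\begin{equation}
\begin{gathered}
K\ge6\big(|g(v)|+2k\big),\qquad |f_\theta(v)|\le(1+|\theta|)K,\\
|f_\theta(v)-f_\theta(v')|\le(1+|\theta|)\frac KB\max_i|v_i-v_i'| .
\end{gathered}
\label{K}
\end{equation}
On this cube the given polynomials and their gradients are bounded by explicit constants times powers of $B$. Since $B\ge2$, such a $J$ can be computed from their degrees and coefficients.

Take $D$ at least as large as the degree of every polynomial that appears as an argument of $L$ below. The independent components of $Y$ will be ordinary commuting coordinates of the system. Set
\begin{equation}
t=L[K^7],\qquad s=L[K^5],\qquad R_0=L[K],\qquad R_i=L[Ka_i]\quad(1\le i\le k).
\end{equation}
The $j$-th non-commutative plane enters through
\begin{equation}
T_j=\big(L[1]\,x_j\big)^2+\big(L[g_0(\nu)]\,y_j-L[g_j(\nu)]\,p_{x_j}\big)^2 .
\label{T}
\end{equation}
The Hamiltonian is
\begin{equation}
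H=V(Y)+\sum_{c=1}^{k/4}G(t,s,R_0)+\sum_{i=1}^kG(t,s,R_i)+\sum_{j=1}^rT_j
+L[1]\,L\big[g(\nu)-K^4|a|^2\big],
\label{H}
\end{equation}
where each of the $5k/4$ rings has its own variables $\xi,\pi$. It is admissible. Each square in~\eqref{H} is already Weyl ordered: the squared expression either involves only commuting coordinates, or is linear in the remaining variables at fixed $Y$.

The rings of radius $R_0$ serve to fix $\lambda^2=1$. The others then force $\nu_i\in\N$.

\subsection*{3.c Ground state energy}

We now prove Theorem~\ref{tsim}. The momenta conjugate to $Y$ do not occur in $H$, so we may work at fixed $Y$. The rings and the $T_j$ then act on separate variables.

Two real linear combinations of canonical variables with commutator $i\gamma$ have a sum of squares with ground state energy $|\gamma|$. For $\gamma\ne0$ the sum is a harmonic oscillator. For $\gamma=0$ a linear canonical transformation makes both combinations functions of the positions, and the infimum is zero. By~\eqref{ccr}, the ground state energy of $T_j$ is thus
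\begin{equation}
\tau_j(Y)=\big|L[1]\,\big(\theta_jL[g_0(\nu)]-L[g_j(\nu)]\big)\big| .
\end{equation}

At $Y=Y(\lambda,a)$, with $\sigma=\lambda^2>0$, we have
\begin{equation}
ts=\sigma K^{12},\qquad\kappa=K^2,\qquad e_0=K^4u(\sigma),\qquad e_i=K^4u(\sigma a_i^2),
\end{equation}
where $e_i=e(t,s,R_i)$. The $\tau_j$ and the last term of~\eqref{H} add up to $\sigma f_\theta(\nu)-\sigma K^4|a|^2$. With $d_i=\dist(\sigma a_i^2-\frac32,\N)$, Eq.~\eqref{u} gives
\begin{equation}
\frac k4e_0+\sum_{i=1}^ke_i-\sigma K^4|a|^2
=K^4\Big[\frac k4\big(u(\sigma)-1\big)+\sum_{i=1}^kd_i^2\Big].
\label{cancel}
\end{equation}

\paragraph{Upper bound.}
Given $n\in\N^k$, take $\lambda=1$ and $a_i=(n_i+\frac32)^{1/2}$. Then $V=0$, $\nu=n$, and~\eqref{cancel} vanishes. Put each ring in the state of Lemma~\ref{lring}(a), and each plane in a Schwartz state with energy arbitrarily close to $\tau_j$. The total energy at this $Y$ is then arbitrarily close to $f_\theta(n)$.

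With these states held fixed, the energy is a polynomial in $Y$. Multiplying them by a sufficiently narrow smooth wave packet in $Y$ therefore changes it arbitrarily little. Hence $E(\theta)\le f_\theta(n)$ for every $n$.

\paragraph{Lower bound.}
By Lemma~\ref{lring}(b), at every $Y$ we have $H\ge V(Y)+\Psi(Y)$, where
\begin{equation}
\Psi=\frac k4\Phi(t,s,R_0)+\sum_{i=1}^k\Phi(t,s,R_i)+\sum_{j=1}^r\tau_j+L[1]\,L\big[g(\nu)-K^4|a|^2\big].
\end{equation}
This function is regular by Lemma~\ref{lring}(c). By Lemma~\ref{lcone} it suffices to bound it at $Y(\lambda,a)$ with $\lambda\neq0$.

For $0\le i\le k$ let $e_i'=\min\{e_i,\sigma K^5\}$. Since $\Phi$ increases with $e$, and $K\ge2$,
\begin{equation}
\Phi(t,s,R_i)\ge\frac{e_i'}{1+4e_i'/(ts)}\ge e_i'-\frac{4e_i'^2}{\sigma K^{12}}\ge e_i'-\sigma .
\label{trunc}
\end{equation}

Suppose first that some $e_i\ge\sigma K^5$. We keep that ring and drop the other rings and the $\tau_j$, all of which are non-negative. This gives
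\[
\Psi\ge\sigma\big(K^5-1-K^4|a|^2-|g(\nu)|\big)\ge0,
\]
because $K^5\ge K^4(|a|^2+2)$ and $K\ge|g(\nu)|$.

Otherwise $e_i'=e_i$ for all $i$, and \eqref{cancel} and~\eqref{trunc} give
\begin{equation}
\Psi\ge K^4\Big[u(\sigma)-1+\sum_{i=1}^kd_i^2\Big]+\sigma f_\theta(\nu)-2k\sigma .
\label{main}
\end{equation}
If $|\sigma-1|\ge\frac12$, then~\eqref{uprop} implies $u(\sigma)-1\ge\sigma/6$. By~\eqref{K},
\[
\Psi\ge\sigma\big(K^4/6-|g(\nu)|-2k\big)\ge0 .
\]

There remains the case $d_0:=|\sigma-1|<\frac12$. Let $n_i\in\N$ be nearest to $\sigma a_i^2-\frac32$. Both $n$ and $\nu$ lie in $[-2B,2B]^k$, and $|\nu_i-n_i|\le d_i+Bd_0$. By~\eqref{K},
\[
|\sigma f_\theta(\nu)-f_\theta(n)|\le d_0|f_\theta(\nu)|+|f_\theta(\nu)-f_\theta(n)|
\le2(1+|\theta|)K\sum_{i=0}^kd_i .
\]
Here $u(\sigma)-1=d_0^2$, so~\eqref{main} yields
\begin{equation}
\begin{split}
\Psi&\ge f_\theta(n)-3k+\sum_{i=0}^k\big[K^4d_i^2-2(1+|\theta|)Kd_i\big]\\
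&\ge F(\theta)-3k-(k+1)(1+|\theta|)^2 .
\end{split}
\end{equation}
Together with Lemma~\ref{lcone}, the three cases prove~\eqref{twosided}. \qed

\section*{4. Classification of stability diagrams}

A set $U\subset\R^r$ is an \emph{effective $G_\delta$ set} if $U=\bigcap_{N\ge1}U_N$, where a single algorithm lists, for each $N$, open boxes with rational corners whose union is $U_N$.

We use the Davis--Putnam--Robinson--Matiyasevich theorem~\cite{Mat}: for every recursively enumerable set $S\subset\N^l$ there is an integer polynomial $P(w,z)$ such that $w\in S$ if and only if $P(w,z)=0$ for some tuple $z$ of natural numbers.

\begin{theorem}\label{tmain}
For $U\subset\R^r$ the following are equivalent.
\begin{enumerate}
\item[(1)] $U=U(H)$ for an admissible Hamiltonian $H$.
\item[(2)] $U=U(H)$ for a polynomial Hamiltonian $H$ of any degree with rational coefficients.
\item[(3)] $U$ is an effective $G_\delta$ set.
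\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (1) implies (2). Assume (2), and consider the trial states $\psi$ given by the standard Gaussian times a non-zero polynomial with coefficients in $\mathbb Q+i\mathbb Q$. They are dense in Schwartz space, on which $\mean{\psi,H\psi}$ is continuous. By~\eqref{shift}, each quotient $E_\psi(\theta)=\mean{\psi,H\psi}/\mean{\psi,\psi}$ is a computable rational polynomial in $\theta$. Thus
\begin{equation}
U(H)=\bigcap_{N\geq1}\ \bigcup_\psi\ \{\theta:E_\psi(\theta)<-N\}.
\label{var}
\end{equation}
Whether $E_\psi<-N$ throughout a given rational box is decidable~\cite{Tarski}. This proves (3).

Now assume (3). Let $S$ consist of the tuples $(N,b,c^+,c^-)\in\N^{2+2r}$ with $N,b\ge1$ for which, writing $c=c^+-c^-$, the closed cube
\begin{equation}
\{\theta':\ |b\theta'_j-c_j|\le N\ \text{ for all }j\}
\label{cube}
\end{equation}
lies in $U_1\cap\dots\cap U_N$. By compactness, such an inclusion is witnessed by finitely many of the listed boxes. Hence $S$ is recursively enumerable. Let $P$ be a polynomial representing it. We apply Theorem~\ref{tsim} in the variables $n=(N,b,c^+,c^-,z)$ to
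\begin{equation}
f_\theta(n)=N\big(P(n)^2-1\big)+\sum_{j=1}^r|b\theta_j-c_j| .
\end{equation}
The first term is Putnam's device~\cite{Putnam}.

Let $\theta\in U$, and fix $N\geq1$. Take $c_j$ to be an integer nearest to $b\theta_j$. As $b\to\infty$ the cube~\eqref{cube} shrinks to $\theta$, so it eventually lies in the open set $U_1\cap\dots\cap U_N$. For such $b$ some $z$ gives $P=0$, and then $f_\theta(n)\le r/2-N$. Since $N$ is arbitrary, $F(\theta)=-\infty$.

Let instead $\theta\notin U_{N_0}$ for some $N_0$. If $f_\theta(n)<0$, then $P(n)=0$ and $|b\theta_j-c_j|<N$ for all $j$. So $\theta$ lies in the cube~\eqref{cube}, hence in $U_1\cap\dots\cap U_N$, which forces $N<N_0$. As $f_\theta(n)\ge-N$, we obtain $F(\theta)\ge-N_0$.

By Theorem~\ref{tsim}, the resulting admissible Hamiltonian has $U(H)=U$.
\end{proof}

Taking $U=\{|\theta|>\theta_c\}$ with rational $\theta_c>0$ gives a system that is destabilised by strong non-commutativity, the behaviour proposed in Ref.~\cite{CGP}. In general, however, there is no critical value.

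\begin{corollary}
Some admissible Hamiltonian with $r=1$ is stable for every rational $\theta$ and unstable for every irrational $\theta$.
\end{corollary}

\begin{proof}
Let $U_N$ be the real line with the $N$-th rational number removed.
\end{proof}

The classification extends to real couplings. Recall that an $F_\sigma$ set is a countable union of closed sets.

\begin{corollary}
There is one admissible Hamiltonian with two parameters $(\theta,\eta)$ such that every $F_\sigma$ subset of $\R$ is its set of stable $\theta$ for some value of $\eta$. Consequently, for $r=1$ the stable regions of Hamiltonians of the form~\eqref{adm} with real coefficients are exactly the $F_\sigma$ sets.
\end{corollary}

\begin{proof}
We use the standard construction of a universal $G_\delta$ set. Let $I_0,I_1,\dots$ list the rational open intervals, and let $m(N,l)\in\N$ be a computable injective pairing. Let $O_m$ be the set of $\eta$ for which the fractional part of $10^m\eta$ lies in $(\frac12,1)$. Apply Theorem~\ref{tmain} to
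\[
U_N=\bigcup_lI_l\times O_{m(N,l)} .
\]
By choosing each decimal digit of $\eta$ to be $1$ or $7$, we can make $\{m:\eta\in O_m\}$ any subset of $\N$. The sections of the $U_N$ at $\eta$ can therefore be any sequence of open sets, which proves the first claim.

Fixing $\eta$ and substituting~\eqref{shift} in the second plane gives a Hamiltonian with $r=1$ and real coefficients. Conversely, \eqref{var} holds for real coefficients too, so every stable region is $F_\sigma$.
\end{proof}

Finally we return to ordinary commutation relations. A decision problem is in $\Sigma^0_2$ if its positive instances are defined by a formula $\exists N\,\forall m\,(\cdots)$ with a decidable bracket. The set of programs that halt on only finitely many inputs is complete for this class under computable many-one reductions~\cite{Soare}.

\begin{corollary}\label{cund}
Stability of polynomial bosonic Hamiltonians with rational coefficients is $\Sigma^0_2$-complete. It remains so for admissible Hamiltonians with a fixed, sufficiently large number of modes. In degree at most three it is decidable.
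\end{corollary}

\begin{proof}
Stability means $\exists N\,\forall\psi\,(E_\psi\ge-N)$, so the problem is in $\Sigma_2^0$.

For hardness, let $U_N$ be the union of the intervals $|\theta-l|<1/(N+1)$ over those $l\in\N$ for which program number $l$ halts on at least $N$ inputs. Then $\bigcap_NU_N$ is the set of programs that halt on infinitely many inputs. Take the Hamiltonian given by Theorem~\ref{tmain}, and substitute~\eqref{shift} with $\theta=l$. The result is an admissible Hamiltonian in canonical variables, computable from $l$, with a number of modes independent of $l$. It is stable exactly when program $l$ halts on finitely many inputs.

A Hamiltonian of degree three is unstable by (i) of section~3.a. In degree at most two, coherent state expectations differ from the classical polynomial by a constant. With (ii), this makes quantum stability equivalent to classical stability, which is decidable.
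\end{proof}

Quartic stability is therefore undecidable even with an oracle for the halting problem. Classical stability, in contrast, is decidable in every degree~\cite{Tarski}.

These Hamiltonians can also be put in the biquadratic form of Ref.~\cite{CGP}, if a singular matrix $\theta_{ij}$ is allowed. Take as the $q_i$ all our phase space variables and their pairwise sums. Every quadratic form is a linear combination of the $q_i^2$, so
\begin{equation}
H=\sum_i\gamma_iq_i^2+\sum_{i,j}\Lambda_{ij}q_i^2q_j^2
\end{equation}
with $\Lambda$ positive semidefinite, hence copositive. The matrix $\theta_{ij}$ is affine in $\theta$, and the representation is the irreducible one in which all central linear combinations of the $q_i$ vanish.

\section*{5. Conclusions and Outlook}

When the quadratic part of the Hamiltonian is non-negative, copositivity is the exact condition for stability and non-commutativity plays no role. When the quadratic part is tachyonic, a non-negative quartic interaction can produce every stability diagram that the variational principle allows. No algorithm can then decide stability, and four is the lowest degree at which this happens.

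The examples are fine tuned, and necessarily so. By section~3.a, adding $\epsilon(\sum_iq_i^2)^2$ makes any of them stable for every $\theta$ if $\epsilon>0$, and unstable for every $\theta$ if $\epsilon<0$. They also use many modes, and the coordinates $Y$ have no kinetic term.

We have not determined the least number of modes for which Corollary~\ref{cund} holds, or whether it survives when every coordinate must have a kinetic term. It also remains open whether stability is decidable for biquadratic interactions with an indefinite quadratic part and invertible $\theta_{ij}$.

\section*{Appendix A: Energy of the magnetic ring}

We prove Lemma~\ref{lring}. With $\zeta=\xi_1+i\xi_2$ we have
\begin{equation}
G=A^\dagger A+W^2,\qquad A=-i(2t\,\partial_{\bar\zeta}+s\zeta),\qquad W=|\zeta|^2-R^2,\qquad[A,A^\dagger]=4ts .
\end{equation}
If $ts=0$, then $G\ge0=\Phi$. If $ts<0$, then $G\ge AA^\dagger+4|ts|\ge\Phi$, since $\Phi\le|ts|/4$. In (a) and (b) we may thus assume $ts>0$.

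\paragraph{(a)}
The Landau Hamiltonian $A^\dagger A$ has spectrum $4ts\,\N$. Its kernel is spanned by the normalised states $\varphi_m\propto\zeta^{m-1}e^{-|\zeta|^2/(2\kappa)}$, $m\ge1$, of angular momentum $m-1$. In $\varphi_m$ the variable $|\zeta|^2/\kappa$ has a Gamma distribution with mean $m$. Its central moments of orders two, three and four are $m$, $2m$ and $3m^2+6m$. With $\delta=m-R^2/\kappa$,
\begin{equation}
\varepsilon_m:=\mean{W^2}=\kappa^2(m+\delta^2),\qquad
\mean{W^4}=\kappa^4\big(3m^2+6m+8m\delta+6m\delta^2+\delta^4\big).
\end{equation}
Since $\min_m\varepsilon_m=e$, this proves (a). Using $8m\delta\le4m+4m\delta^2$ and $m\le m^2$, we also find $\mean{W^4}\le13\,\varepsilon_m^2$.

\paragraph{(b)}
Both $A^\dagger A$ and $W$ commute with rotations, so we treat each angular momentum separately. If it is negative, $G\ge4ts\ge\Phi$. If it equals $m-1\geq0$, write $\psi=\beta\varphi_m+\chi$ with $\chi\perp\varphi_m$. Then
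\begin{equation}
\mean{\psi,G\psi}\ge\|W\psi\|^2+4ts\|\chi\|^2 .
\label{gap}
\end{equation}
The vector $v=(W^2-\varepsilon_m)\varphi_m$ satisfies $\|v\|^2\le12\,\varepsilon_m^2$, and
\[
\beta\,\varepsilon_m=\mean{W\varphi_m,W\psi}-\mean{v,\chi}.
\]
Therefore $|\beta|\le\varepsilon_m^{-1/2}\|W\psi\|+\sqrt{12}\,\|\chi\|$. By the Cauchy--Schwarz inequality and~\eqref{gap},
\[
|\beta|^2\le\Big(\frac1{\varepsilon_m}+\frac{3}{ts}\Big)\mean{\psi,G\psi},\qquad
\|\chi\|^2\le\frac1{4ts}\mean{\psi,G\psi}.
\]
Adding these gives $\|\psi\|^2\le\big(1/e+4/(ts)\big)\mean{\psi,G\psi}$, which is (b).

\paragraph{(c)}
The function $\Phi$ is even in $t$ and in $s$. It is continuous everywhere, since $0\le\Phi\le|ts|/4$. For $t,s>0$ it is locally Lipschitz, and
\[
\Phi=ts\,\frac h{1+4h},\qquad h=\frac t{s^3}\,u(\rho),\qquad\rho=\frac{R^2s}t .
\]
Eq.~\eqref{u} gives $|u'|\le2$ almost everywhere, and~\eqref{uprop} gives $\rho\le2u$. Hence $|\rho u'|\le4u$ and $R^2/s^2\le2h$. It follows that, almost everywhere,
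\[
|t\,\partial_th|\le5h,\qquad|s\,\partial_sh|\le7h,\qquad|s\,\partial_Rh|\le\frac{4|R|}s\le4\sqrt{2h}.
\]
The functions $h/(1+4h)$, $h/(1+4h)^2$ and $\sqrt h/(1+4h)^2$ are bounded for $h\ge0$. So $|\partial_t\Phi|\le Cs$ and $|\partial_s\Phi|+|\partial_R\Phi|\le Ct$, with an absolute constant $C$.

Thus $\Phi$ has Lipschitz constant $O(\varrho)$ on the part of the ball of radius $\varrho$ lying over each closed quadrant of the $(t,s)$ plane. Cutting a segment where it crosses $t=0$ or $s=0$ gives~\eqref{reg}. \qed

\section*{Appendix B: Distance from the constraint surface}

We prove Lemma~\ref{lcone}, using the truncation estimate for the multilinear singular value decomposition~\cite{HOSVD}. Let $|Y|$ be the Euclidean tensor norm. By continuity we may assume $Y\ne0$.

Let $\mu_1\ge\mu_2\ge\dots$ be the singular values of $Y$ as a matrix, and let $v\in\R^{k+1}$ be a unit left singular vector for $\mu_1$. The Cauchy--Binet formula gives
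\[
V(Y)=\sum_{i<j}\mu_i^2\mu_j^2\ \ge\ \mu_1^2\sum_{j\ge2}\mu_j^2\ \ge\ \frac{|Y|^2}{k+1}\sum_{j\ge2}\mu_j^2 .
\]
Let $P_l$ project the $l$-th tensor index onto $v$. Since $Y$ is symmetric, $|(1-P_l)Y|^2=\sum_{j\ge2}\mu_j^2$ for every $l$. The $P_l$ are commuting orthogonal projections, so $Y_*=P_1\cdots P_DY$ satisfies $|Y_*|\le|Y|$ and
\[
|Y-Y_*|^2\le\sum_{l=1}^D|(1-P_l)Y|^2\le\frac{D(k+1)\,V(Y)}{|Y|^2}.
\]
By~\eqref{reg},
\[
V(Y)+\Psi(Y)\ge\Psi(Y_*)+V(Y)-2C\sqrt{D(k+1)V(Y)}\ge\Psi(Y_*)-C^2D(k+1).
\]
Finally, $Y_*$ is a multiple of $v^{\otimes D}$, and hence a limit of tensors~\eqref{Y} with $\lambda\ne0$. Continuity of $\Psi$ completes the proof. \qed

\end{document}
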